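\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}{\indent Lemma}[section]
\newtheorem{definition}{\indent Definition}[section]
\newtheorem{remark}{\indent Remark}[section]
\newenvironment{proof}[1][Proof]{\par{\it\bfseries #1.} }{\hfill$\Box$\par\medskip}
\newcommand{\io}{\int_\Omega}
\newcommand{\nn}{{\bf n}}
\newcommand{\bb}{{\bf b}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{\LARGE\bf A short proof of global boundedness for a nutrient-taxis model with porous medium slow diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the nutrient-taxis model
$$
\left\{\begin{aligned}
&u_t=\Delta u^m-\chi\nabla\cdot(u\nabla v)+\xi uv-\rho u,\\
&v_t=\Delta v-uv+\mu v(1-v),
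\end{aligned}\right.
$$
under no-flux conditions in a bounded, not necessarily convex, domain of $\mathbb R^3$. Jin, Wang and Yin constructed global weak solutions for $m>\frac{11}4-\sqrt3$, and proved them bounded if $\xi\mu=0$ or $\xi\mu\rho>0$. We give a short proof of their theorem which is valid for every $m>1$. Its main point is to include $\io (u-L)_+^2v^2$ in the energy, where $L$ is a large constant. Three integrations by parts then bound $\nabla v$ in $L^4$, and the boundedness of $u$ follows directly. The argument uses no entropy estimate, no weight singular at $v=0$, and no bootstrap of exponents. It also applies to the chemotaxis-Stokes system.
\end{abstract}

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{1-1}
\left\{\begin{aligned}
&u_t=\Delta u^m-\chi\nabla\cdot(u\nabla v)+\xi uv-\rho u, &&(x,t)\in Q,\\
&v_t=\Delta v-uv+\mu v(1-v), &&(x,t)\in Q,\\
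&(\nabla u^m-\chi u\nabla v)\cdot\nn=\partial_\nn v=0, &&x\in\partial\Omega,\ t>0,\\
&u(x,0)=u_0(x),\quad v(x,0)=v_0(x), &&x\in\Omega,
\end{aligned}\right.
\end{equation}
where $\Omega\subset\mathbb R^3$ is a bounded domain, $Q=\Omega\times(0,\infty)$, $m>1$, $\chi>0$ and $\xi,\rho,\mu\ge0$. Bacteria of density $u$ move towards a nutrient of concentration $v$ and consume it. They grow with yield $\xi$ and die at rate $\rho$, while the nutrient is renewed at rate $\mu$.

Much of the theory was developed for $\xi=\rho=\mu=0$, often with a coupling to the Stokes equations. For linear diffusion, Tao \cite{T} proved boundedness when $v_0$ is small. Shi, Wang and Yang \cite{SWY} recently removed the smallness, with bounds on finite time intervals, by an $\eps$-regularity analysis. For the three-dimensional chemotaxis-Stokes system with slow diffusion, locally bounded solutions were found for $m>\frac87$ in \cite{TW}, and bounded ones for $m>\frac76$ in \cite{W1} and for $m>\frac98$ in \cite{W2}. Jin, Wang and Yin \cite{JWY} treated both that system and \eqref{1-1} for $m>\frac{11}4-\sqrt3\approx1.018$. They start from an entropy inequality and improve the integrability of $u$ and $\nabla v$ in turn. Their threshold is the value of $m$ at which this recursion stalls.

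Two later works reached all $m>1$ for the chemotaxis-Stokes system. Jin \cite{J} follows the entropy inequality with a second order estimate for the evolution of $\io|\nabla u|^2/u$ when $m\le\frac54$, and relies on earlier results for larger $m$. Winkler \cite{W3} works in convex domains and allows much more general diffusivities and sensitivities. In outline, his energy joins a second primitive of the diffusivity to the weighted integrals $\io u|\nabla v|^2/v$ and $\io|\nabla v|^4/v^3$. Thus the range $m>1$ is not new for consumption models. Our aim is a simpler proof.

As in \cite{JWY}, we distinguish the cases
$$
{\rm(i)}\ \xi\mu=0,\ \rho\ge0;\qquad {\rm(ii)}\ \xi\mu\rho>0;\qquad {\rm(iii)}\ \xi\mu>0,\ \rho=0.
$$
Our standing hypothesis is
\begin{equation}\tag{$H$}
\left\{\begin{aligned}
&0\le u_0\in L^\infty(\Omega),\quad \nabla u_0^m\in L^2(\Omega),\\
&0\le v_0\in W^{2,\infty}(\Omega),\quad \partial_\nn v_0|_{\partial\Omega}=0,\\
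&\partial\Omega\in C^{2,\alpha}.
\end{aligned}\right.
\end{equation}
Write $Q_1(t)=\Omega\times(t,t+1)$. The first two theorems contain Theorems 1.1 and 1.2 of \cite{JWY}.

\begin{theorem}\label{thm-1}
Let $(H)$ hold and $m>1$. In Cases {\rm(i)} and {\rm(ii)}, problem \eqref{1-1} has a nonnegative global weak solution such that
\begin{align}
\label{1-2}
&\sup_{t>0}\big(\|u(\cdot,t)\|_{L^\infty}+\|v(\cdot,t)\|_{W^{1,\infty}}\big)\le M_1,\\
\label{1-3}
&\sup_{t>0}\io|\nabla u^m|^2+\sup_{t>0}\big\|u^{\frac{m+1}2}\big\|_{W^{1,1}_2(Q_1(t))}\le M_2,\\
\label{1-4}
&\sup_{t>0}\|v\|_{W^{2,1}_p(Q_1(t))}\le M_3(p)\quad\text{for every }p\in(1,\infty).
\end{align}
The constants depend only on $m,\chi,\xi,\rho,\mu,\Omega,u_0,v_0$ and, where indicated, on $p$.
\end{theorem}

\begin{theorem}\label{thm-2}
Let $(H)$ hold and $m>1$. In Case {\rm(iii)}, problem \eqref{1-1} has a nonnegative global weak solution which, for every $T<\infty$, satisfies \eqref{1-2}--\eqref{1-4} with the suprema taken over $0<t<T$ and with constants that also depend on $T$.
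\end{theorem}

\begin{remark}\rm
The condition $\partial_\nn v_0=0$ is not listed in \cite{JWY}, but it is implicit in the choice of approximate data there. It is also forced by the conclusion. Indeed, \eqref{1-4} with $p>5$ gives $v\in C([0,1];C^1(\overline\Omega))$, so the boundary condition persists at $t=0$.
\end{remark}

The same proof covers the chemotaxis-Stokes system with fluid velocity $\bb$,
\begin{equation}\label{1-5}
\left\{\begin{aligned}
&u_t+\bb\cdot\nabla u=\Delta u^m-\chi\nabla\cdot(u\nabla v),\\
&v_t+\bb\cdot\nabla v=\Delta v-uv,\\
&\bb_t+\nabla P=\Delta\bb+u\nabla\varphi,\qquad\nabla\cdot\bb=0,
\end{aligned}\right.
\end{equation}
supplemented by the initial and boundary conditions of \eqref{1-1} and by $\bb|_{\partial\Omega}=0$, $\bb(\cdot,0)=\bb_0$. Let $A$ be the Stokes operator in $L^2_\sigma(\Omega)$.

\begin{theorem}\label{thm-3}
Let $(H)$ hold, $m>1$, $\varphi\in W^{1,\infty}(\Omega)$, and $\bb_0\in D(A^\beta)$ for all $\beta\in(\frac34,1)$. Then \eqref{1-5} has a global weak solution with $u,v\ge0$ which satisfies \eqref{1-2}--\eqref{1-4}, with constants also depending on $\varphi$ and $\bb_0$. Moreover, for each such $\beta$,
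\begin{equation}\label{1-6}
\sup_{t>0}\Big(\|\bb(\cdot,t)\|_{L^\infty}+\|A^\beta\bb(\cdot,t)\|_{L^2}+\|\bb\|_{W^{2,1}_2(Q_1(t))}+\|\nabla P\|_{L^2(Q_1(t))}\Big)<\infty .
\end{equation}
\end{theorem}

Here is the plan of the proof. For a large level $L$, let $w=(u-L)_+$ and $W=(u^m-L^m)_+$. Up to time derivatives and lower order terms, we show in Lemmas \ref{lem3-3}--\ref{lem3-5} that
$$
\io|\nabla W|^2\le2\chi^2\io w^2|\nabla v|^2\le\frac12\io|\nabla W|^2+C\io|\nabla v|^6,\qquad
\io|\nabla v|^6\le\frac{C}{L^{2m-2}}\io|\nabla W|^2,
$$
with $C$ independent of $L$. For $m>1$ and large $L$, this loop closes.

The closest earlier argument is Winkler's \cite{W3}. We owe to it the idea of playing a large diffusivity at large densities against a quartic gradient integral, with a mixed term linking the two. What we add is the choice of $\io w^2v^2$ as the mixed term. It contains no derivatives, so its evolution involves no Hessian, no boundary integral and no negative power of $v$. The truncation disposes of the degeneracy at $u=0$, and the only prior information needed is the mass of $u$ and the maximum of $v$. Mixed terms without derivatives have been used before in other ways: $\io u^p\phi(v)$ for small $v_0$ in \cite{T}, and $-\io uv$ as a correction to the entropy of a doubly degenerate model in \cite{Le}. The estimate of $\io|\nabla v|^4$ is a truncated form of a standard one, used also in \cite{JWY}, and the last step to $L^\infty$ is the level set method of De Giorgi and Stampacchia \cite{St}.

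\section{Preliminaries}

{\bf Notation.} We write $\|\cdot\|_{L^p}=\|\cdot\|_{L^p(\Omega)}$, $Q_T=\Omega\times(0,T)$ and $s_+=\max\{s,0\}$. The Hessian $D^2v$ carries the Frobenius norm. Suprema of measurable functions are essential suprema.

\begin{definition}\label{def}
A pair of nonnegative functions $(u,v)$ is a global weak solution of \eqref{1-1} if, for every $T<\infty$, the functions $u,\nabla u^m,v,\nabla v$ lie in $L^2(Q_T)$ and
\begin{align*}
&\iint_{Q_T}\big(-u\psi_t+(\nabla u^m-\chi u\nabla v)\cdot\nabla\psi-(\xi v-\rho)u\psi\big)=\io u_0\psi(\cdot,0),\\
&\iint_{Q_T}\big(-v\psi_t+\nabla v\cdot\nabla\psi+uv\psi-\mu v(1-v)\psi\big)=\io v_0\psi(\cdot,0)
\end{align*}
for all $\psi\in C^\infty(\overline{Q_T})$ vanishing at $t=T$.
\end{definition}

We need three standard facts.

\begin{lemma}\label{lem2-1}
If $f\in H^1(\Omega)$ vanishes on a set of measure at least $|\Omega|/2$, then $\|f\|_{L^6}\le C(\Omega)\|\nabla f\|_{L^2}$.
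\end{lemma}

\begin{proof}
Let $\bar f$ be the mean of $f$. The Sobolev--Poincar\'e inequality gives $\|f-\bar f\|_{L^6}\le C\|\nabla f\|_{L^2}$. Restricting the left side to $\{f=0\}$ bounds $|\bar f|$ as well.
\end{proof}

The boundary integral in the next lemma is treated as in \cite{MS,ISY}.

\begin{lemma}\label{lem2-2}
Let $v\in C^2(\overline\Omega)$ with $0\le v\le K$ and $\partial_\nn v|_{\partial\Omega}=0$. Put $F=|\nabla v|^2\nabla v$ and $J=\io|\nabla v|^2|D^2v|^2$. Then
\begin{equation}\label{2-1}
\io|\nabla v|^6\le36K^2J,\qquad \io\Delta v\,\nabla\cdot F\ge\frac12J-C(\Omega)\io|\nabla v|^4 .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from
$$
\io|\nabla v|^6=-\io v\,\nabla\cdot(|\nabla v|^4\nabla v)\le6K\io|\nabla v|^4|D^2v|\le6KJ^{1/2}\Big(\io|\nabla v|^6\Big)^{1/2}.
$$
For the second, two integrations by parts give
$$
\io\Delta v\,\nabla\cdot F=J+2\io|D^2v\,\nabla v|^2+\int_{\partial\Omega}|\nabla v|^2\big(\Delta v\,\partial_\nn v-D^2v(\nabla v,\nn)\big).
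$$
This holds for every $v\in C^3(\overline\Omega)$, and hence by density for every $v\in C^2(\overline\Omega)$. Differentiating $\nabla v\cdot\nn=0$ along the tangent vector $\nabla v$ shows that $|D^2v(\nabla v,\nn)|\le C|\nabla v|^2$ on $\partial\Omega$. By the trace inequality in $W^{1,1}(\Omega)$, the boundary integral is therefore at most
$$
C\io\big(|\nabla v|^4+|\nabla v|^3|D^2v|\big)\le\frac12J+C\io|\nabla v|^4
$$
in absolute value.
\end{proof}

\begin{lemma}\label{lem2-3}
Let $5<p<\infty$, let $f$ and $\bb$ be bounded on $Q$, and let $z_0\in W^{2,p}(\Omega)$ with $\partial_\nn z_0=0$. The solution of
$$
z_t+\bb\cdot\nabla z-\Delta z+z=f,\qquad\partial_\nn z|_{\partial\Omega}=0,\qquad z(\cdot,0)=z_0
$$
satisfies
$$
\sup_{t\ge0}\big(\|z(\cdot,t)\|_{W^{1,\infty}}+\|z\|_{W^{2,1}_p(Q_1(t))}\big)\le C\big(\|z_0\|_{W^{2,p}}+\|f\|_{L^\infty(Q)}\big),
$$
where $C$ depends only on $p$, $\Omega$ and a bound for $\|\bb\|_{L^\infty(Q)}$.
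\end{lemma}

\begin{proof}
The maximum principle bounds $z$. Apply the parabolic $L^p$ estimate \cite[Ch.~IV, \S9]{LSU}, \cite{DHP} to $z$ on $Q_2$, and to $z$ times a cutoff in time on $\Omega\times(t-1,t+1)$ for $t\ge1$. The gradient bound then follows from the embedding of $W^{2,1}_p$ for $p>5$ \cite[Ch.~II, Lemma 3.3]{LSU}.
\end{proof}

\section{Boundedness and Global Existence}

For $\eps\in(0,1)$ we solve the nondegenerate problem
\begin{equation}\label{3-1}
\left\{\begin{aligned}
&u_{\eps t}=\Delta(u_\eps+\eps)^m-\chi\nabla\cdot(u_\eps\nabla v_\eps)+(\xi v_\eps-\rho)u_\eps,\\
&v_{\eps t}=\Delta v_\eps-u_\eps v_\eps+\mu v_\eps(1-v_\eps),\\
&\partial_\nn u_\eps|_{\partial\Omega}=\partial_\nn v_\eps|_{\partial\Omega}=0,\\
&u_\eps(\cdot,0)=u_{\eps0}:=(\eps^m+e^{\eps\Delta}u_0^m)^{1/m}-\eps,\qquad v_\eps(\cdot,0)=v_{\eps0}:=e^{\eps\Delta}v_0,
\end{aligned}\right.
\end{equation}
where $e^{t\Delta}$ is the Neumann heat semigroup. These data lie in $C^{2,\alpha}(\overline\Omega)$, have zero normal derivative, and tend to $(u_0,v_0)$ in $L^2(\Omega)$. For every $p<\infty$ they satisfy
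\begin{equation}\label{3-2}
\begin{aligned}
&0\le u_{\eps0}\le\|u_0\|_{L^\infty},&&\quad\|\nabla(u_{\eps0}+\eps)^m\|_{L^2}\le\|\nabla u_0^m\|_{L^2},\\
&0\le v_{\eps0}\le\|v_0\|_{L^\infty},&&\quad\|v_{\eps0}\|_{W^{2,p}}\le C(p).
\end{aligned}
\end{equation}
The system is triangular, so the classical local theory applies (\cite[\S\S14--15]{A}, with the Schauder estimates of \cite{LSU}). It gives the following.

\begin{lemma}\label{lem3-1}
Problem \eqref{3-1} has a nonnegative solution with $u_\eps,v_\eps\in C^{2,1}(\overline\Omega\times[0,T_\eps))$, where either $T_\eps=\infty$, or $\|u_\eps\|_{L^\infty}+\|v_\eps\|_{W^{1,\infty}}$ is unbounded on $(0,T_\eps)$.
\end{lemma}

We omit the subscript $\eps$ from $u_\eps$ and $v_\eps$ until we pass to the limit.

\begin{lemma}\label{lem3-2}
For $t<T_\eps$ we have $0\le v\le K:=\max\{1,\|v_0\|_{L^\infty}\}$. Moreover, $\io u\le C$ in Cases {\rm(i)} and {\rm(ii)}, and $\io u\le C(1+t)$ in Case {\rm(iii)}, with $C$ independent of $\eps$.
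\end{lemma}

\begin{proof}
The constant $K$ is a supersolution of the second equation. The function $y=\io(u+\xi v)$ satisfies
$$
y'+\rho\io u=\xi\mu\io v(1-v)\le\frac{\xi\mu}4|\Omega|.
$$
This settles Cases (i) and (iii). In Case (ii) it gives $y'+\rho y\le\xi|\Omega|(\frac\mu4+\rho K)$.
\end{proof}

The three cases play no further role in the estimates. Fix $T\in(0,T_\eps]$ and $B>0$ such that
\begin{equation}\label{3-3}
\io u(\cdot,t)\le B\qquad\text{for }0\le t<T .
\end{equation}
For a level $L\ge L_0:=\max\{1,\|u_0\|_{L^\infty},2B/|\Omega|\}$, to be chosen later, let
$$
w=(u-L)_+,\qquad W=\Phi'(u),\qquad\text{where}\quad\Phi(s)=\int_0^s\big((\sigma+\eps)^m-(L+\eps)^m\big)_+\,d\sigma .
$$
Then $\nabla W=m(u+\eps)^{m-1}\nabla w$, and so
\begin{equation}\label{3-4}
w\le u\le w+L,\qquad|\nabla w|\le L^{1-m}|\nabla W|\le|\nabla W| .
\end{equation}
Constants $C,C_1,C_2,\dots$ may depend on the data and on $B$, but not on $\eps$, $T$ or $L$. Constants $C_L$ may also depend on $L$. All lower order terms will be collected in
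$$
R=1+\io u^{m+1}+\io|\nabla v|^4 .
$$
In particular, the integrals of $u^2$, $uW$, $\Phi(u)$ and $|\nabla v|^2$ are all at most $CR$.

\begin{lemma}\label{lem3-3}
On $(0,T)$,
\begin{equation}\label{3-5}
\frac d{dt}\io\Phi(u)+\frac12\io|\nabla W|^2\le\chi^2\io w^2|\nabla v|^2+C_LR .
\end{equation}
\end{lemma}

\begin{proof}
Testing the first equation with $W$ gives
\begin{align*}
\frac d{dt}\io\Phi(u)+\io|\nabla W|^2&=\chi\io u\nabla v\cdot\nabla W+\io(\xi v-\rho)uW\\
&\le\frac12\io|\nabla W|^2+\frac{\chi^2}2\io u^2|\nabla v|^2+CR .
\end{align*}
Now use $u^2\le2w^2+2L^2$.
\end{proof}

The next lemma is the key step. The term $\io w^2|\nabla v|^2$ appears in it with a good sign. Every error term carries a factor $v$, which allows the consumption to absorb it even where $v$ is small.

\begin{lemma}\label{lem3-4}
On $(0,T)$,
\begin{equation}\label{3-6}
\frac d{dt}\io w^2v^2+\io w^2|\nabla v|^2\le\frac1{4\chi^2}\io|\nabla W|^2+C_1\io|\nabla v|^6+C_LR .
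\end{equation}
\end{lemma}

\begin{proof}
Test the first equation with $wv^2$ and the second with $w^2v$, and add the results:
\begin{align*}
&\frac12\frac d{dt}\io w^2v^2+\io w^2|\nabla v|^2+\io uw^2v^2+\io v^2\nabla W\cdot\nabla w\\
&\quad=\io v\nabla v\cdot\big(\chi uv\nabla w+2\chi uw\nabla v-2w\nabla W-2w\nabla w\big)
+\io v^2\big((\xi v-\rho)uw+\mu(1-v)w^2\big).
\end{align*}
The last term on the left is nonnegative, and the last term on the right is at most $CR$. By \eqref{3-4} and $v\le K$, the first term on the right is at most
$$
C\io uv|\nabla v|\big(|\nabla W|+w|\nabla v|\big)\le\frac1{8\chi^2}\io|\nabla W|^2+\frac12\io w^2|\nabla v|^2+C\io u^2v^2|\nabla v|^2 .
$$
From $u^2\le2w^2+2L^2$ and Young's inequality we have, pointwise,
$$
Cu^2|\nabla v|^2\le w^3+C'|\nabla v|^6+C_L|\nabla v|^2 ,
$$
with $C'$ independent of $L$. Multiply this by $v^2\le K^2$ and integrate. The resulting term $\io w^3v^2$ is absorbed by $\io uw^2v^2$, and \eqref{3-6} follows.
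\end{proof}

\begin{lemma}\label{lem3-5}
On $(0,T)$,
\begin{equation}\label{3-7}
\frac d{dt}\io|\nabla v|^4+\frac1{C_2}\io|\nabla v|^6\le C_2L^{2-2m}\io|\nabla W|^2+C_LR .
\end{equation}
\end{lemma}

\begin{proof}
Write the second equation as
$$
v_t-\Delta v+wv=g,\qquad g=\mu v(1-v)-\min\{u,L\}\,v,\qquad|g|\le C_L .
$$
With $F$ and $J$ as in Lemma \ref{lem2-2}, multiply by $-\nabla\cdot F$ and integrate. Since $F\cdot\nn=0$, we obtain
$$
\frac14\frac d{dt}\io|\nabla v|^4+\io\Delta v\,\nabla\cdot F+\io w|\nabla v|^4=-\io v\nabla w\cdot F-\io g\,\nabla\cdot F .
$$
(For $v\in C^{2,1}$, the first term is justified by difference quotients in $t$.) Because $|\nabla\cdot F|\le4|\nabla v|^2|D^2v|$, the first inequality in \eqref{2-1} bounds the right side by
$$
\big(6K^2\|\nabla w\|_{L^2}+C_L\|\nabla v\|_{L^2}\big)J^{1/2}\le\frac14J+C\io|\nabla w|^2+C_LR .
$$
The second inequality in \eqref{2-1} now gives
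$$
\frac d{dt}\io|\nabla v|^4+J\le C\io|\nabla w|^2+C_LR .
$$
We conclude by \eqref{2-1} and \eqref{3-4}.
\end{proof}

\begin{lemma}\label{lem3-6}
We have $\|\nabla v(\cdot,t)\|_{L^4}\le C$ for all $t\in(0,T)$.
\end{lemma}

\begin{proof}
Let $\gamma=C_2(1+\chi^2C_1)$, which does not depend on $L$. Since $m>1$, we can fix $L\ge L_0$ with $\gamma C_2L^{2-2m}\le\frac18$. Define
$$
\mathcal E=\io\Phi(u)+\chi^2\io w^2v^2+\gamma\io|\nabla v|^4 .
$$
Add \eqref{3-5}, $\chi^2$ times \eqref{3-6}, and $\gamma$ times \eqref{3-7}. As $\mathcal E\le CR$, we get
\begin{equation}\label{3-8}
\mathcal E'+\mathcal E+\frac18\io|\nabla W|^2+\io|\nabla v|^6\le CR .
\end{equation}
By \eqref{3-3}, $|\{u>L\}|\le B/L\le|\Omega|/2$, so Lemma \ref{lem2-1} applies to $W$. Together with $u^m\le W+(L+1)^m$, it yields
$$
\io u^{2m}\le C\io|\nabla W|^2+C .
$$
Since $m+1<2m$ and $4<6$, Young's inequality shows that the right side of \eqref{3-8} is at most $\frac18\io|\nabla W|^2+\io|\nabla v|^6+C$. Hence
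\begin{equation}\label{3-9}
\mathcal E'+\mathcal E\le C .
\end{equation}
Finally, $\mathcal E(0)=\gamma\io|\nabla v_{\eps0}|^4\le C$ by \eqref{3-2}.
\end{proof}

The exponent $4$ exceeds the space dimension, so this bound on the drift suffices to bound $u$.

\begin{lemma}\label{lem3-7}
We have $u\le C$ in $Q_T$.
\end{lemma}

\begin{proof}
Let $T'<T$ and let $M$ be the maximum of $u$ on $\overline{Q_{T'}}$. We may assume $M\ge2L_0$. For $h\ge M/2$ put
$$
f=(u-h)_+,\qquad a(h)=\sup_{0\le t\le T'}|\{u(\cdot,t)>h\}|\le\frac Bh\le\frac{|\Omega|}2 .
$$
The diffusivity is at least $1$ on $\{u>h\}$. Testing the first equation with $f$, and using Young's inequality and Lemma \ref{lem3-6}, we find on $(0,T')$ that
$$
\frac d{dt}\io f^2+\io|\nabla f|^2\le CM^2\int_{\{u>h\}}\big(1+|\nabla v|^2\big)\le CM^2a(h)^{1/2}.
$$
H\"older's inequality and Lemma \ref{lem2-1} give $\io f^2\le Ca(h)^{2/3}\io|\nabla f|^2$. As $f(\cdot,0)=0$, ODE comparison yields $\io f^2\le C_3M^2a(h)^{7/6}$ on $[0,T']$. Therefore
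$$
(h'-h)^2a(h')\le C_3M^2a(h)^{7/6}\qquad\text{for }h'>h\ge M/2 .
$$
For $a_j=a\big((\frac34-2^{-j-2})M\big)$, $j\ge0$, this reads $a_{j+1}\le64C_3\,4^ja_j^{7/6}$. Let $\delta=(64C_3)^{-6}4^{-36}$. If $a_0\le\delta$, induction gives $a_j\le4^{-6j}\delta$ for all $j$. Then $a(\frac34M)=0$, which contradicts the definition of $M$. Thus $\delta<a_0\le2B/M$, that is, $M<2B/\delta$.
\end{proof}

The remaining estimates are routine. Put $U=u+\eps$.

\begin{lemma}\label{lem3-8}
We have $T_\eps=\infty$. If \eqref{3-3} holds for some $T\in(1,\infty]$, then for $0\le t<T-1$ and $1<p<\infty$,
\begin{align}
\label{3-10}
&\|v(\cdot,t)\|_{W^{1,\infty}}\le C,\qquad\|v\|_{W^{2,1}_p(Q_1(t))}\le C(p),\\
\label{3-11}
&\io|\nabla U^m(\cdot,t)|^2+\iint_{Q_1(t)}U^{m-1}\big(|\nabla u|^2+u_t^2\big)\le C .
\end{align}
\end{lemma}

\begin{proof}
Let $T\le T_\eps$ satisfy \eqref{3-3}. By Lemma \ref{lem3-7}, we may apply Lemma \ref{lem2-3} with $\bb=0$ and with $f=v-uv+\mu v(1-v)$ on $Q_T$, extended by zero to later times. This bounds $\|v\|_{W^{1,\infty}}$ on $(0,T)$ and proves \eqref{3-10}; the exponents $p\le5$ follow by H\"older's inequality. If $T_\eps$ were finite, Lemma \ref{lem3-2} would allow the choice $T=T_\eps$, and our bounds would contradict Lemma \ref{lem3-1}.

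Next let $G=\io U^{m-1}|\nabla u|^2$. Testing the first equation with $u$ gives
$$
\frac12\frac d{dt}\io u^2+mG=-\frac\chi2\io u^2\Delta v+\io(\xi v-\rho)u^2 ,
$$
so $\int_t^{t+1}G\le C$. Now write that equation as $u_t=\Delta U^m+g$, where $|g|\le C(|\nabla u|+|\Delta v|+1)$, and test it with $(U^m)_t$. For $y=\io|\nabla U^m|^2$ we obtain
$$
y'+m\io U^{m-1}u_t^2\le m\io U^{m-1}g^2 .
$$
Since $y\le CG$, it follows that
\begin{equation}\label{3-12}
y'+y+m\io U^{m-1}u_t^2\le C\Big(G+\io|\Delta v|^2+1\Big).
\end{equation}
The integrals of the right side over unit subintervals of $(0,T)$ are uniformly bounded, and $y(0)\le C$ by \eqref{3-2}. Variation of constants therefore gives $y\le C$. Integrating \eqref{3-12} over $(t,t+1)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-1} and \ref{thm-2}]
By Lemma \ref{lem3-2}, \eqref{3-3} holds with $B$ independent of $\eps$: for $T=\infty$ in Cases (i) and (ii), and for each finite $T$ in Case (iii). By Lemmas \ref{lem3-7} and \ref{lem3-8}, for every finite $T$ the functions $(u_\eps+\eps)^{\frac{m+1}2}$ are bounded in $H^1(Q_T)\cap L^\infty(Q_T)$, and the $v_\eps$ are bounded in $W^{2,1}_p(Q_T)$. Rellich's theorem and a diagonal argument give a sequence $\eps\to0$ and nonnegative functions $u,v$ such that, for all finite $T$ and $p$,
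\begin{align*}
&u_\eps\to u,\quad v_\eps\to v\quad\text{a.e. and in }L^p(Q_T),\\
&\nabla(u_\eps+\eps)^m\rightharpoonup\nabla u^m,\quad\nabla v_\eps\rightharpoonup\nabla v\quad\text{in }L^2(Q_T).
\end{align*}
Each term in the weak form of \eqref{3-1} then converges to the corresponding term in Definition \ref{def}. The bounds \eqref{1-2}--\eqref{1-4} follow from Lemma \ref{lem3-7}, \eqref{3-10} and \eqref{3-11} by weak lower semicontinuity.
\end{proof}

\section{Extension to the Chemotaxis-Stokes System}

Weak solutions of \eqref{1-5} are defined as in Definition \ref{def}, with $\xi=\rho=\mu=0$ and with the terms $-u\,\bb\cdot\nabla\psi$ and $-v\,\bb\cdot\nabla\psi$ added to the respective integrands over $Q_T$. The Stokes equations are required to hold almost everywhere.

Let $\mathcal P$ be the Helmholtz projection. We use the following standard facts \cite{FS,G,So}. For some $\lambda>0$ and all $r\in(1,2]$, $\beta\in(\frac34,1)$,
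\begin{equation}\label{4-1}
\|e^{-tA}\mathcal Pf\|_{L^6}\le Ct^{-\frac32(\frac1r-\frac16)}e^{-\lambda t}\|f\|_{L^r},\qquad
\|A^\beta e^{-tA}\mathcal Pf\|_{L^2}\le Ct^{-\beta}e^{-\lambda t}\|f\|_{L^2}.
\end{equation}
Also $D(A^\beta)\hookrightarrow L^\infty(\Omega)\cap H^1_0(\Omega)$. Finally, the Stokes system has maximal regularity in $L^2$: the norms of $\bb$ in $W^{2,1}_2(Q_1(t))$ and of $\nabla P$ in $L^2(Q_1(t))$ are controlled by $\|\bb(\cdot,t)\|_{H^1}$ and the $L^2(Q_1(t))$ norm of the force.

\medskip

\begin{proof}[Proof of Theorem \ref{thm-3}]
Regularize the diffusion and $(u_0,v_0)$ as in \eqref{3-1}. Replace $\bb_0$ by $e^{-\eps A}\bb_0$, and $\varphi$ by smooth functions $\varphi_\eps$ that are bounded in $W^{1,\infty}(\Omega)$ and converge to $\varphi$ in $H^1(\Omega)$. Local classical solutions exist, with the same continuation criterion as in Lemma \ref{lem3-1}; see \cite{TW} and \cite[Lemma 3.1]{J}. Mass is conserved and $v\le K$, so \eqref{3-3} holds with $T=T_\eps$.

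In the proofs of Lemmas \ref{lem3-3}, \ref{lem3-4} and \ref{lem3-7}, and in the estimate of $G$, the transport terms add up to integrals of the form $\io\bb\cdot\nabla\Psi(u,v)$. These vanish. In Lemma \ref{lem3-5} there is one new term. By H\"older's inequality and \eqref{2-1},
$$
\io(\bb\cdot\nabla v)\,\nabla\cdot F\le4\|\bb\|_{L^6}\|\nabla v\|_{L^6}^2J^{1/2}\le C\|\bb\|_{L^6}J^{5/6}\le\frac18J+C\|\bb\|_{L^6}^6 .
$$
After enlarging $C_2$, inequality \eqref{3-9} thus becomes
\begin{equation}\label{4-2}
\mathcal E'+\mathcal E\le C+C\|\bb\|_{L^6}^6 .
\end{equation}
Since $m>1$, we can choose $r\in(\frac65,2)$ with $\theta:=\frac{6(r-1)}{mr}<1$. From $W\ge w^m$ we get $\Phi(u)\ge\frac{w^{m+1}}{m+1}$. Interpolation with the mass then gives
$$
\|u\|_{L^r}^6\le C\Big(\io u^{m+1}\Big)^\theta\le C(1+\mathcal E)^\theta .
$$
Let $T'<T_\eps$ and $S=\max_{[0,T']}\mathcal E$. As $r>\frac65$, the first kernel in \eqref{4-1} is integrable, so Duhamel's formula yields $\|\bb\|_{L^6}^6\le C(1+S)^\theta$ on $[0,T']$. By \eqref{4-2}, $S\le C(1+S)^\theta$, and hence $S\le C$.

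Lemmas \ref{lem3-6} and \ref{lem3-7} therefore remain true. With $u$ bounded, the second estimate in \eqref{4-1} bounds $\|A^\beta\bb\|_{L^2}$, and so $\|\bb\|_{L^\infty}$. The proof of Lemma \ref{lem3-8} now goes through with two changes. Lemma \ref{lem2-3} is applied with the drift $\bb$, extended by zero like $f$. The function $g$ acquires the term $-\bb\cdot\nabla u$, which obeys the same bound as before. Maximal regularity completes \eqref{1-6}, uniformly in $\eps$.

We pass to the limit as in Section 3, along a subsequence for which also $\bb_\eps\rightharpoonup\bb$ in $W^{2,1}_2(Q_T)$ and $\nabla P_\eps\rightharpoonup\nabla P$ in $L^2(Q_T)$ for all finite $T$. The new products $u_\eps\bb_\eps$, $v_\eps\bb_\eps$ and $u_\eps\nabla\varphi_\eps$ converge weakly because $u_\eps$ and $v_\eps$ converge strongly.
\end{proof}

\end{document}
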